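\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\opt}{^{\mathrm{OPT}}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\KL}{KL}

\title{The sample complexity of weighted majority votes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

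\begin{abstract}
We determine how many labeled examples it takes to learn how to weight the votes of $n$ independent experts. The benchmark is an oracle that sees the same $m$ examples and also knows the exact list of competences, though not which expert has which. We construct a weighted majority rule, computable in polynomial time, whose error exceeds the oracle's by $O((\log n)^{3/4}/\sqrt m)$ on every committee. We also prove that no rule has a smaller order of regret. Thus $\Theta((\log n)^{3/2}/\delta^2)$ examples are necessary and sufficient for regret $\delta$, with no assumption on the competences. For $m\gg(\log n)^{3/2}$ we deduce a necessary and sufficient condition for consistency when the competences are unknown.
\end{abstract}

\section{Introduction}

An agent must guess a uniformly random sign $Y$ from the votes $X_1,\dots,X_n$ of $n$ experts. Write $X_i=Y\eta_i$, where the signs $\eta_1,\dots,\eta_n,Y$ are independent and $p_i=\P(\eta_i=1)\in(0,1)$ is the \emph{competence} of expert $i$. When $p$ is known, the best rule is the majority vote with weights $\log\frac{p_i}{1-p_i}$ \citep{NP82}. \citet{BK13,BK15} showed that its error $R\opt(p)$ is governed by the \emph{committee potential} $\Phi$:
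\begin{equation}\label{eq:BK}
e^{-C(1+\Phi(p))}\le R\opt(p)\le e^{-\Phi(p)/2},
\qquad
\Phi(p)=\sum_{i=1}^n\bigl(p_i-\tfrac12\bigr)\log\frac{p_i}{1-p_i}.
\end{equation}

Now suppose that $p$ is unknown, and that each expert has been tested on $m$ independent questions with known answers. Expert $i$ got $K_i\sim\mathrm{Bin}(m,p_i)$ of them right. An \emph{empirical rule} $f$ maps the votes and the profile $K=(K_1,\dots,K_n)$ to a possibly randomized decision. Its error is
\[
R(f,p)=\P(f(X,K)\ne Y).
\]
Berend and Kontorovich observed that no empirical rule is optimal for all $p$, and gave sufficient conditions for the consistency of particular rules. We ask how close to optimal a single rule can be on all committees at once.

The error $R\opt(p)$ is the wrong benchmark for this question unless $m$ is of order $n$. If $p_i=\frac12\pm\frac1{2\sqrt n}$ with random signs and $m=o(n)$, then $R\opt(p)$ stays away from $\frac12$, while the average error of every empirical rule tends to $\frac12$. We use instead the best that can be done on the given committee without knowing who is who. Call a rule \emph{anonymous} if it is unaffected by relabeling the experts, and put
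\[
R^*(p)=\min_{f\text{ anonymous}}R(f,p)=\min_f\max_{\pi\in S_n}R(f,p\circ\pi).
\]
The second equality follows by averaging $f$ over relabelings. The minimizer may be tailored to $p$, and it need not be a weighted majority.

\paragraph{Main results.}
In Theorem~\ref{thm:main} we prove that, for all $n$ and $m$,
\[
\inf_f\sup_p\bigl[R(f,p)-R^*(p)\bigr]\asymp\min\Bigl\{1,\frac{(\log en)^{3/4}}{\sqrt m}\Bigr\},
\]
where $\asymp$ hides universal constants. The rate is attained by a weighted majority whose weights are fitted by cross-validation. So an asymptotically optimal empirical rule exists if and only if $m/(\log en)^{3/2}\to\infty$. In particular, $O(\log n)$ questions do not suffice, although they estimate all $n$ competences to any fixed accuracy.

The exponent $3/2$ arises as follows. A large crowd of guessers can conceal useful experts at about $\sqrt{\log n}$ distinguishable levels of competence. The weight that each level deserves can be estimated only with a variance of about $(\log n)/m$, in the natural normalization. The product of these two quantities is the square of the regret.

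In Section~\ref{sec:cons} we identify the counterpart $\Phi_m$ of $\Phi$ for unknown competences. When $m/(\log en)^{3/2}\to\infty$, some anonymous rule is consistent if and only if $\Phi_m\to\infty$, and in that case our rule is consistent (Theorem~\ref{thm:cons}).

\section{Background and related work}

For known competences, (\ref{eq:BK}) has been sharpened and extended by \citet{GLZ16} and \citet{KA25}. The closely related total variation distance between product measures is now known up to constants \citep{AKVZ26,S26}. For unknown competences, the adaptive bound of \citet{BK13} for the plug-in rule is nontrivial only when $m>n^2$, and their low-confidence bound does not improve as $m$ grows.

\citet{NJ01} showed that naive Bayes approaches its asymptotic error after $O(\log n)$ examples, under a margin condition. Without such a condition, estimation noise can ruin the plug-in rule \citep{FF08}. \citet{IPT09} found the classification boundary for a sparse Gaussian model. Empirical Bayes weights for classification were proposed by \citet{GP09} and \citet{DZ16}, and \citet{OL17} gave conditions for their asymptotic optimality under sparsity. These papers are the closest to ours in aim. We know of no earlier sharp regret bound against $R^*$.

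The benchmark comes from compound decision theory \citep{R51,HR55}; it is also used in competitive distribution estimation \citep{OS15}. For squared loss, \citet{GR09}, \citet{HNW24} and \citet{LH25} compare the permutation-invariant oracle with the best coordinatewise rule. Worst-case bounds for squared loss appear too coarse for our purpose: for bounded Gaussian means the total regret is already of order at least $(\log n/\log\log n)^2$ \citep{PW21}, which exceeds $(\log n)^{3/2}$. Our estimation bounds instead shrink with the strength of the committee.

Several of our tools are borrowed. Fitting a posterior mean by minimizing an unbiased risk estimate is an established method; see \citet{GIKL25}, and \citet{CL25} for binomial data. Revealing extra observations in order to decorrelate a posterior is the pinning argument of \citet{M08} and \citet{RT12}. The lower bound uses second-moment calculations of the kind familiar from sparse mixtures \citep{IPT09}.

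\section{An optimal empirical rule}\label{sec:main}

Throughout, $C$ and $\kappa$ denote large and small universal constants, and $\lesssim$ hides a universal constant. Put
\[
L=\log(en),\qquad \eps=L^{3/4}/\sqrt m .
\]

\begin{theorem}\label{thm:main}
Let $n,m\ge1$.
\begin{itemize}
\item[(i)] There is an anonymous weighted majority rule $\hat f$, computable in time polynomial in $n$ and $m$, such that
\[
R(\hat f,p)\le R^*(p)+C\eps\qquad\text{for every }p\in(0,1)^n.
\]
\item[(ii)] For every empirical rule $f$ there is a $p\in(0,1)^n$ such that
\[
R(f,p)\ge R^*(p)+\kappa\min\{1,\eps\}.
\]
\end{itemize}
\end{theorem}

\paragraph{Open problem.}
The guarantee in (i) is additive. When $R^*(p)$ is much smaller than $\eps$, under what conditions can one rule match the exponent $-\log R^*(p)$?

\subsection{The rule}

For (i) we may assume that $\eps\le\eps_0$, a small universal constant. Put
\[
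\theta_i=2p_i-1,\qquad \ell=\sqrt{L/m},\qquad b=10\ell .
\]
Then $1/m\le\ell^2$, $\ell\le\eps$ and $n\le\exp(\eps_0^2m)$.

Let $\xi_{is}=\pm1$ record whether expert $i$ answered question $s$ correctly. Let $K_i^t$ count the correct answers among the first $t$, and write $K_i'=K_i^{m-1}$. An agent who has only the profile can simulate $K_i'$ by deleting a random answer. The rule works with $t=m-1$. In the analysis we imagine that testing continues, and use $m-1\le t\le2m$.

At sample size $t$, a count $k$ corresponds to the score $x_k=2k/t-1$. For $j\in\mathbb Z$ put $c_j=8bj$, and define the nested windows
\begin{gather*}
I_j=\{k:-4b\le x_k-c_j<4b\},\\
J_j'=\{k:|x_k-c_j|\le5.5b\},\qquad J_j=\{k:|x_k-c_j|\le6b\}.
\end{gather*}
The $I_j$ partition the counts, and each count lies in at most two of the $J_j$. Call $j$ \emph{inner} if $|c_j|\le\frac14$.

Write $\Delta g(k)=g(k+1)-g(k)$. For inner $j$, let $\cG_j$ be the class of functions $g:J_j\to[c_j-8b,c_j+8b]$ that are constant or satisfy
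\begin{equation}\label{eq:class}
\Delta g=e^{v_1-v_2},\qquad v_1,v_2\text{ convex},\qquad|\Delta v_1|,|\Delta v_2|\le C_0\ell .
\end{equation}
Here $C_0$ is a large enough universal constant. Let $\chi_j(k)$ be $5-|x_k-c_j|/b$ clipped to $[0,1]$, so that $\chi_j=1$ on $I_j$. Define the leave-one-out loss
\[
\cL_j(g)=\sum_{i=1}^n\E\bigl[\chi_j(K_i')\,(\xi_{im}-g(K_i'))^2\bigm|K_i\bigr].
\]
It can be computed from $K$ without knowing $p$. Indeed, given $K_i$, the pair $(\xi_{im},K_i')$ equals $(1,K_i-1)$ with probability $K_i/m$, and $(-1,K_i)$ otherwise.

Let $\hat g_j\in\cG_j$ minimize $\cL_j$ to within $\ell^2$. Set $\hat g(k)=\hat g_j(k)$ if $k\in I_j$ with $j$ inner. For all other $k$, use Laplace's estimate $\hat g(k)=\frac{m-1}{m+1}x_k$. The rule is
\[
\hat f=\sgn\Bigl(\sum_{i=1}^n\artanh(\hat\theta_i)\,X_i\Bigr),\qquad\hat\theta_i=\hat g(K_i'),
\]
with ties broken by a fair coin. Its computation is discussed in the Appendix.

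\subsection{Proof of Theorem~\ref{thm:main}(i)}

We introduce a target vector of weights, and show that both our rule and the oracle are close to it in squared distance. We then convert this into a bound on the error.

\paragraph{The target.}
Fix $p$. Let $\cM=\{i:|\theta_i|\le\frac12\}$ be the set of \emph{moderate} experts, and let $\cS$ be the set of the remaining, \emph{strong} experts. Put
\[
\lambda_t(k)=\sum_{i\in\cM}\P(K_i^t=k).
\]
Let $\mu_t(k)$ and $V_t(k)$ be the mean and variance of $\theta_\iota$ given $K_\iota^t=k$, where $\iota$ is uniform on $\cM$. (Both are $0$ if $\cM$ is empty.) The target is $(\mu_{m-1}(K_i'))_{i\in\cM}$. Hoeffding's inequality gives, for $q=0,2,4$,
\begin{equation}\label{eq:tail}
\sum_{i=1}^n\E\Bigl[|x_{K_i^t}-\theta_i|^q\,\one{|x_{K_i^t}-\theta_i|>b}\Bigr]\lesssim\ell^qn^{-2}.
\end{equation}

By the intermediate value theorem, there is a $\tau\ge\eps$ such that
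\[
\tau^2=\eps\sqrt\Psi,\qquad\text{where}\quad\Psi=\eps^2+\sum_k\min\{\mu_{m-1}(k)^2,\tau^2\}\lambda_{m-1}(k).
\]
The squared distances below will be of order $\Gamma$, and the oracle will receive up to $r$ extra questions, where
\[
\Gamma=\tau^2+\eps^2\Psi,\qquad r=\lceil\tau^{-2}\rceil\le m .
\]
These definitions give
\begin{equation}\label{eq:scales}
\ell^2\Psi/\tau^2\le\tau^2,\qquad\Gamma\le2\Psi,\qquad\Gamma/r\le2\eps^2\Psi,\qquad(r+1)\ell^2\le3 .
\end{equation}

Given an inner $j$, call expert $i$ \emph{near} if $|\theta_i-c_j|\le7b$, and \emph{far} otherwise. Near experts are moderate. Define $\lambda^\circ,\mu^\circ,V^\circ$ in the same way as $\lambda_t,\mu_t,V_t$, but from the near experts alone. If there are none, take $\mu^\circ=c_j$ and $V^\circ=0$. When $j$ is fixed, we drop it from the notation. For a function $\phi$ and for $g\in\cG_j$, put
\[
\phi^\sharp=|\phi|+|\Delta\phi|/\ell,\qquad\bar g=(g-c)^\sharp+\ell/n,\qquad\nrm\phi_\circ^2=\sum_{k\in J'}\phi(k)^2\lambda^\circ(k).
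\]

\begin{lemma}\label{lem:local}
Let $m-1\le t\le2m$, and let $j$ be inner.
\begin{itemize}
\item[(a)] $\mu^\circ\in\cG_j$ and $V^\circ\lesssim\Delta\mu^\circ$.
\item[(b)] Every $g\in\cG_j$ satisfies $\bar g\lesssim\ell$ on $J'$, and
\[
\nrm{\bar g}_\circ^2\lesssim\sum_{I}(g-c)^2\lambda^\circ+\ell^2\lambda_t(J\setminus I)+\ell^2.
\]
\item[(c)] Summing over all inner $j$, for $q=0,2,4$ we have
\[
\sum_j\sum_{k\in J_j}\sum_{i\text{ far}}\P(K_i^t=k)\,|\theta_i-\mu^\circ(k)|^q\lesssim\ell^q,
\qquad
\sum_j\sum_{J_j}(\mu_t-\mu^\circ)^2\lambda_t\lesssim\ell^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For near $i$, put $\rho_i=\frac{p_i}{1-p_i}\cdot\frac{1-c}{1+c}=e^{O(\ell)}$ and $\omega_i=(1-p_i)^t$. Given the count $k$, expert $i$ has posterior probability $\omega_i\rho_i^k/u(k)$, where $u(k)=\sum_i\omega_i\rho_i^k$. Hence
\[
\Delta\mu^\circ(k)=\frac{\mathrm{Cov}(\theta,\rho\mid k)}{\E[\rho\mid k]}
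=\frac{\sum_{i<i'}(\theta_i-\theta_{i'})(\rho_i-\rho_{i'})\,\omega_i\omega_{i'}(\rho_i\rho_{i'})^k}{u(k)\,u(k+1)} .
\]
The first expression is comparable to $V^\circ(k)$, because $\rho$ is an increasing bi-Lipschitz function of $\theta$. In the second, numerator and denominator are nonnegative combinations of sequences $e^{\gamma k}$ with $|\gamma|\lesssim\ell$. Unless the numerator vanishes identically, their logarithms are therefore convex with increments $O(\ell)$. This is (\ref{eq:class}).

(b) On $J$ we have
\[
\frac{\lambda^\circ(k+1)}{\lambda^\circ(k)}=\frac{t-k}{k+1}\cdot\frac{1+c}{1-c}\,\E[\rho\mid k]=e^{O(\ell)}.
\]
So $\lambda^\circ$ and $\Delta g$ both change by a bounded factor over $s=\lceil1/\ell\rceil$ steps. These steps change the score by at most $3\ell$, so $k\in J'$ implies $k+s\in J$. For such $k$,
\[
\Delta g(k)/\ell\lesssim g(k+s)-g(k)\le|g(k+s)-c|+|g(k)-c| .
\]
This shows that $\bar g\lesssim\ell$ on $J'$, and that $\nrm{\bar g}_\circ^2\lesssim\sum_J(g-c)^2\lambda^\circ+\ell^2$. On $J\setminus I$, use $|g-c|\lesssim\ell$.

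(c) If $i$ is far and $k\in J$, then $|\theta_i-x_k|>b$, and hence $|\theta_i-\mu^\circ(k)|\le14|\theta_i-x_k|$. The first bound now follows from (\ref{eq:tail}). Next, $(\mu_t-\mu^\circ)\lambda_t$ equals the sum of $\P(K_i^t=k)(\theta_i-\mu^\circ)$ over the far moderate experts. So the second bound follows from the first by Cauchy--Schwarz.
\end{proof}

Define, for inner $j$ and for all $j$ respectively,
\[
\alpha_j=\sum_{I_j}(\mu^\circ-c_j)^2\lambda^\circ+\ell^2\lambda_t(J_j\setminus I_j),\qquad y_j=\ell\sqrt{\lambda_t(J_j)} .
\]

\begin{lemma}\label{lem:pot}
For $m-1\le t\le m+r$:
\begin{itemize}
\item[(a)] $\sum_k\min\{\mu_t^2,\tau^2\}\lambda_t\lesssim\Psi$ and $\sum_{|x_k|\ge2b}\min\{x_k^2,\tau^2\}\lambda_t\lesssim\Psi$;
\item[(b)] $\alpha_0\lesssim\Psi$ and $\sum_kV_t^2\lambda_t\lesssim\ell^2\Psi$;
\item[(c)] $D_t:=\E\sum_{i\in\cM}\bigl(\mu_t(K_i^t)-\mu_{m-1}(K_i')\bigr)^2\lesssim\Gamma$;
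\item[(d)] $\sum_{j\ne0}\min\{y_j^2,\eps y_j\}\lesssim\tau^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Psi_t=\eps^2+\sum_k\min\{\mu_t^2,\tau^2\}\lambda_t$. We first prove (a) and (b) with $\Psi_t$ in place of $\Psi$.

Jensen's inequality and (\ref{eq:tail}) give $\sum_k(|\mu_t-x_k|-b)_+^2\lambda_t\lesssim\ell^2$. If $|x_k|\ge2b$, then $|x_k|/2\le|\mu_t|+(|\mu_t-x_k|-b)_+$. This proves (a). Since $\tau\ge\ell$, it also gives
\[
\ell^2\lambda_t\{|x_k|\ge2b\}\lesssim\Psi_t.
\]
For $j=0$ we have $|\mu^\circ|\lesssim\tau$, so $(\mu^\circ)^2\lesssim\min\{\mu_t^2,\tau^2\}+(\mu_t-\mu^\circ)^2$. With Lemma~\ref{lem:local}(c), this yields $\alpha_0\lesssim\Psi_t$.

On $\{|x_k|\ge2b\}$ we use $V_t(k)^2\le\E[(\theta-x_k)^4\mid k]$. By (\ref{eq:tail}), these counts contribute $O(\ell^4\lambda_t\{|x_k|\ge2b\}+\ell^4)=O(\ell^2\Psi_t)$ to $\sum V_t^2\lambda_t$. The other counts lie in $J_0'$. There $V_t\le\E[(\theta-\mu^\circ)^2\mid k]$, whence
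\[
V_t^2\lambda_t\le2(V^\circ)^2\lambda^\circ+2\sum_{i\text{ far}}\P(K_i^t=k)(\theta_i-\mu^\circ)^4 .
\]
By Lemma~\ref{lem:local}, the sum of this over $J_0'$ is $O(\ell^2(\alpha_0+\ell^2))$. This proves (b).

Next, $\mu_t(K_\iota^t)$ is a martingale in $t$, with increment $V_t\,(\xi_{\iota,t+1}-\mu_t)/(1-\mu_t^2)$. Therefore
\[
D_{t+1}\le D_t+\tfrac43\sum_kV_t^2\lambda_t\le D_t+C\ell^2\Psi_t,\qquad\Psi_t\le2\Psi+2D_t .
\]
Iterating from $D_{m-1}=0$ and using (\ref{eq:scales}), we get $D_t\lesssim(r+1)\ell^2\Psi\lesssim\Gamma$. This proves (c). It also shows that $\Psi_t\lesssim\Psi$, which completes (a) and (b).

Finally, $|x_k|\ge2b|j|$ on $J_j$, so (a) gives $\sum_{j\ne0}\min\{j^2,\tau^2/\ell^2\}y_j^2\lesssim\Psi$. By Cauchy--Schwarz, the terms $\eps y_j$ with $0<|j|\le\tau/\ell$ sum to $O(\eps\sqrt\Psi)=O(\tau^2)$. The terms $y_j^2$ with $|j|>\tau/\ell$ sum to $O(\ell^2\Psi/\tau^2)=O(\tau^2)$.
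\end{proof}

\paragraph{The rule is close to the target.}
The class $\cG_j$ has nets of small \emph{relative} error. Their size is the source of the factor $\sqrt L$.

\begin{lemma}\label{lem:net}
For $0<\zeta\le1$ there is a subset of $\cG_j$ of size at most $\exp(C\sqrt{L/\zeta})$ that contains, for each $g\in\cG_j$, a function $g'$ with $(g-g')^\sharp\le\zeta\bar g$ on $J_j'$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{lemma}\label{lem:learn}
$\E\sum_{i\in\cM}\bigl(\hat\theta_i-\mu_{m-1}(K_i')\bigr)^2\lesssim\Gamma$.
\end{lemma}

\begin{proof}
Take $t=m-1$ and fix an inner $j$. Define
\begin{gather*}
T\phi(K_i)=\E\bigl[\chi(K_i')\phi(K_i')(\xi_{im}-\mu^\circ(K_i'))\bigm|K_i\bigr],\qquad Z(\phi)=\sum_{i\text{ near}}T\phi(K_i),\\
\nrm\phi_K^2=\sum_{i\text{ near}}\E\bigl[\phi(K_i')^2\,\one{K_i'\in I}\bigm|K_i\bigr].
\end{gather*}
For fixed $\phi$, the definition of $\mu^\circ$ gives $\E Z(\phi)=0$. Explicitly,
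\[
T\phi(k)=\tfrac km\bigl(1-\mu^\circ(k-1)\bigr)(\chi\phi)(k-1)-\bigl(1-\tfrac km\bigr)\bigl(1+\mu^\circ(k)\bigr)(\chi\phi)(k).
\]
Whenever this is nonzero, both coefficients equal $\frac12(1-c^2)+O(\ell)$. Since $|\Delta\chi|\lesssim\ell$, we obtain
\begin{equation}\label{eq:T}
|T\phi(k)|\lesssim\ell\,\phi^\sharp(k-1)\,\one{k-1\in J'}.
\end{equation}
For $k\in J'$ we have $\P(K_i=k+1)\lesssim\P(K_i'=k)$. Hence $\mathrm{Var}\,Z(\phi)\lesssim\ell^2\nrm{\phi^\sharp}_\circ^2$.

Let $y\ge0$ and $\Lambda=\ell^2(\sqrt L+y)=\eps^2+\ell^2y$. We claim that, with probability at least $1-Ce^{-y}$, all $g\in\cG_j$ satisfy
\begin{align}
|Z(g-c)|&\lesssim\sqrt\Lambda\,\nrm{\bar g}_\circ+\Lambda,\label{eq:A}\\
\nrm{\bar g}_\circ^2&\lesssim\nrm{g-c}_K^2+\ell^2\lambda_t(J\setminus I)+\Lambda .\label{eq:B}
\end{align}

For (\ref{eq:A}), let $g_q$ approximate $g$ in the net of Lemma~\ref{lem:net} with $\zeta=2^{-q}$, and put $g_{-1}=c$. Apply Bernstein's inequality to all possible links $\phi=g_q-g_{q-1}$, for all $q\ge0$. Outside an event of probability $Ce^{-y}$, they satisfy
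\[
|Z(\phi)|\lesssim\ell\,\nrm{\phi^\sharp}_\circ\sqrt{2^{q/2}\sqrt L+y}+\ell\,\bigl(\max_{J'}\phi^\sharp\bigr)\bigl(2^{q/2}\sqrt L+y\bigr).
\]
The links of $g$ have $\phi^\sharp\lesssim2^{-q}\bar g\lesssim2^{-q}\ell$. Summing over $q$ gives (\ref{eq:A}).

For (\ref{eq:B}), take the net with a small constant $\zeta\le\frac12$. For $g'$ in this net, $\nrm{g'-c}_K^2$ and $\nrm{\bar g'}_K^2$ are sums of independent terms in $[0,C\ell^2]$. By Bernstein's inequality, outside an event of probability $Ce^{-y}$, all such $g'$ satisfy
\[
\sum_I(g'-c)^2\lambda^\circ\le2\nrm{g'-c}_K^2+C_\zeta\Lambda,\qquad\nrm{\bar g'}_K^2\le2\nrm{\bar g'}_\circ^2+C_\zeta\Lambda .
\]
If $g'$ approximates $g$, then $|g-g'|\le\zeta\bar g$ and $\frac12\bar g\le\bar g'\le\frac32\bar g$. The triangle inequality yields
\[
\Bigl(\sum_I(g-c)^2\lambda^\circ\Bigr)^{1/2}\le\sqrt2\,\nrm{g-c}_K+7\zeta\nrm{\bar g}_\circ+C_\zeta'\sqrt\Lambda .
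\]
Insert this into Lemma~\ref{lem:local}(b). For small $\zeta$ the middle term is absorbed, and (\ref{eq:B}) follows.

Put $E_j=\nrm{\hat g_j-\mu^\circ}_K^2$, and let $F_j$ count the far experts with $K_i'\in J$. Expanding the inequality $\cL_j(\hat g_j)\le\cL_j(\mu^\circ)+\ell^2$, and using (\ref{eq:T}) for the far experts, we get
\[
E_j\le2|Z(\hat g_j-c)|+2|Z(\mu^\circ-c)|+C\ell^2(F_j+1).
\]
Let $\hat\alpha=\nrm{\mu^\circ-c}_K^2+\ell^2\lambda_t(J\setminus I)$, so that $\E\hat\alpha=\alpha_j$. On the event (\ref{eq:A})--(\ref{eq:B}),
\[
E_j\lesssim\sqrt{\Lambda(E_j+\hat\alpha)}+\Lambda+\ell^2F_j,
\qquad\text{and hence}\qquad
E_j\lesssim\sqrt{\Lambda\hat\alpha}+\Lambda+\ell^2F_j.
\]
The least $y$ for which this event holds has an exponential tail. By Cauchy--Schwarz,
\[
\E E_j\lesssim\eps\sqrt{\alpha_j}+\eps^2+\ell^2\,\E F_j .
\]
For $j=0$, the first two terms are $O(\tau^2)$ by Lemma~\ref{lem:pot}(b). For $j\ne0$, we have $\alpha_j\lesssim y_j^2$, and trivially $\E E_j\lesssim y_j^2$. Hence $\E E_j\lesssim\min\{y_j^2,\eps y_j\}+\ell^2\E F_j$. Lemmas~\ref{lem:pot}(d) and~\ref{lem:local}(c) now give $\sum_j\E E_j\lesssim\tau^2$.

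By Lemma~\ref{lem:local}(c), including the far moderate experts and replacing $\mu^\circ$ by $\mu_t$ costs a further $O(\ell^2)$. It remains to treat the counts where Laplace's estimate is used. They have $|x_k|\ge\frac15$. By (\ref{eq:tail}) and Lemma~\ref{lem:pot}(a), they contribute at most a constant times
\[
\ell^2\lambda_t\{|x_k|\ge\tfrac15\}+\ell^2\lesssim\frac{\ell^2\Psi}{\min\{\tau^2,1\}}+\ell^2\lesssim\Gamma .\qedhere
\]
\end{proof}

\paragraph{The oracle is close to the target.}
Now permute the competences of the moderate experts uniformly at random among the positions in $\cM$. This does not change the law of any statistic that is symmetric in these experts. In particular, it does not change the error of an anonymous rule. Let $\cF_t$ be generated by the answers to the first $t$ questions, and put $\tilde\theta_i^t=\E[\theta_i\mid\cF_t]$ for $i\in\cM$. Let $R_t$ be the Bayes error for guessing $Y$ from $\cF_t$ and $X$ in this model. Then
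\begin{equation}\label{eq:Rt}
R_t\le R^*(p)\qquad\text{for all }t\ge m .
\end{equation}

\begin{lemma}\label{lem:oracle}
For $t=m+r$, we have $G:=\E\sum_{i\in\cM}\bigl(\tilde\theta_i^t-\mu_t(K_i^t)\bigr)^2\lesssim\tau^2$.
\end{lemma}

\begin{proof}
Within this proof we omit the index $t$, and $i$ ranges over $\cM$. The posterior probability of an assignment of competences is proportional to $\prod_i(p_i/(1-p_i))^{K_i}$. Pair the assignments that differ by exchanging $i$ and $i'$. This shows that $K_i\ge K_{i'}$ implies $\tilde\theta_i\ge\tilde\theta_{i'}$. We need no other property of the permutation posterior.

Put $e_i=\theta_i-\mu(K_i)$. Then $\E\sum_ie_i\phi(K_i)=0$ for every fixed $\phi$. Let $c(k)$ be the center of the window $I_j$ containing $k$. Since $\E[e_i\mid\cF]=\tilde\theta_i-\mu(K_i)$,
\[
G=\E\sum_ie_i\bigl(\tilde\theta_i-c(K_i)\bigr).
\]
Let $u_i$ be $\tilde\theta_i-c(K_i)$ clipped to $[-5b,5b]$. The clipping changes it by at most $\E[(|\theta_i-x_{K_i}|-b)_+\mid\cF]$. Also $\E\sum e_i^2\le n/t$. So (\ref{eq:tail}) and Cauchy--Schwarz give
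\[
G\le C\ell^2+\sum_jG_j,\qquad G_j=\E\sum_{i:K_i\in I_j}e_iu_i .
\]

For an interval $D$ of counts, put
\[
\Xi_D=\max_k\Bigl|\sum_{i:\,K_i\in D,\ K_i\ge k}e_i\Bigr|,\qquad v(D)=\sum_DV\lambda .
\]
Each of the sums inside the maximum has mean zero. It is symmetric in the experts, so we may study it with $p$ fixed, when the terms are independent. Symmetrization and Doob's inequality then give $\E\Xi_D^2\lesssim v(D)$. If $D\subseteq I_j$, then $u_i$ is monotone in $K_i$ on $D$. Summation by parts gives
\begin{equation}\label{eq:abel}
\Bigl|\sum_{K_i\in D}e_iu_i\Bigr|\le3\,\Xi_D\max_{K_i\in D}|u_i| .
\end{equation}
The same holds with $u_i$ replaced by its positive or negative part.

Let $j\ne0$. By (\ref{eq:abel}) or by Cauchy--Schwarz,
\[
G_j\lesssim\ell\sqrt{v(I_j)}\,\min\bigl\{1,\sqrt{\lambda(I_j)}\bigr\}.
\]
By (\ref{eq:tail}), $v(I_j)\le b^2\lambda(I_j)+\beta_j$, where $\beta_j\ge0$ and $\sum_j\beta_j\lesssim\ell^2n^{-2}$. Using Lemma~\ref{lem:pot}(d), we find
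\[
\sum_{j\ne0}G_j\lesssim\sum_{j\ne0}\min\{\ell y_j,y_j^2\}+\ell\sum_j\sqrt{\beta_j\lambda(I_j)}\lesssim\tau^2 .
\]

For $j=0$ we treat the positive part $u_i^+$; the negative part is symmetric. Put $A=\ell^2+\E\sum_{K_i\in I_0}u_i^2$. By Lemma~\ref{lem:pot}(a), $A\lesssim\Psi+G$. Divide $I_0$ into intervals $B_0,B_1,\dots$ according to the tail mass $\lambda\{k'\in I_0:k'\ge k\}$. It is at most $1$ on $B_0$, and lies in $(2^{q-1},2^q]$ on $B_q$. By Cauchy--Schwarz and Lemma~\ref{lem:pot}(b),
\[
v(B_q)\lesssim(2^q\ell^2\Psi)^{1/2}.
\]
Let $q\ge1$, with $B_q$ nonempty. By Chebyshev's inequality, at least $2^{q-2}$ moderate experts have a count in $I_0$ that is at least $\max B_q$, except with probability $O(2^{-q})$. Monotonicity therefore gives
\[
\E\max_{K_i\in B_q}(u_i^+)^2\lesssim\min\{\ell^2,2^{-q}A\},
\]
and this holds trivially for $q=0$. By (\ref{eq:abel}),
\[
G_0\lesssim\sum_{q\ge0}\min\{\ell,2^{-q/2}\sqrt A\}\,(2^q\ell^2\Psi)^{1/4}\lesssim\ell(A\Psi)^{1/4}\lesssim\tau^2+\ell\sqrt G .
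\]
Altogether $G\lesssim\tau^2+\ell\sqrt G$, which proves the lemma.
\end{proof}

\paragraph{From weights to errors.}
A squared distance $\Gamma$ between weight vectors would normally cost $\sqrt\Gamma$ in error, which can be much more than $\eps$. The next lemma shows that the cost is lower when the weighted sum is spread out.

\begin{lemma}\label{lem:margin}
Let $a,\delta\in\mathbb R^n$ and $\tau>0$, and suppose that the $\eta_i$ are independent with means $\tanh a_i$. Let $\err(w)$ be the error of the majority vote with weights $w$. Put
\[
B=e^{C_1\nrm\delta^2}\prod_i\frac1{\cosh a_i},\qquad\sigma^2=\sum_i\min\{a_i^2,\tau^2\},
\]
where $C_1$ is a suitable universal constant. Then $\err(a+\delta)\le B$ and
\[
\err(a+\delta)-\err(a)\lesssim B\,\nrm\delta\min\Bigl\{1,\frac{\nrm\delta+\tau}\sigma\Bigr\}.
\]
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

Write $\boldsymbol\mu=(\mu_{m-1}(K_i'))_{i\in\cM}$. Distances to $\boldsymbol\mu$ and $\tilde\theta^t$ are taken over the coordinates in $\cM$. Lemmas~\ref{lem:pot}(c) and~\ref{lem:oracle} give $\E\nrm{\tilde\theta^{m+r}-\boldsymbol\mu}^2\lesssim\Gamma$. Since $\tilde\theta^t$ is a martingale, $\E\nrm{\tilde\theta^t-\boldsymbol\mu}^2$ is nondecreasing in $t$, with increments $\E\nrm{\tilde\theta^{t+1}-\tilde\theta^t}^2$. Hence there is a $t\in[m,m+r)$ such that
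\begin{equation}\label{eq:pin}
\E\nrm{\tilde\theta^{t+1}-\tilde\theta^t}^2\lesssim\frac\Gamma r\lesssim\eps^2\Psi,
\qquad
\E\nrm{\tilde\theta^t-\boldsymbol\mu}^2\le\E\nrm{\tilde\theta^{t+1}-\boldsymbol\mu}^2\lesssim\Gamma .
\end{equation}
Fix this $t$. By (\ref{eq:Rt}), it suffices to prove that
\begin{equation}\label{eq:goal}
R(\hat f,p)\le R_t+C\eps .
\end{equation}

Let $\P$ be the joint law of the first $t$ rounds and of $(\eta,Y)$ in the permuted model. Let $\Q$ differ from $\P$ only in the law of $\eta$. Under $\Q$, given $\cF_t$, the $\eta_i$ are independent, with means $\tilde\theta_i^t$ for $i\in\cM$ and $\hat\theta_i$ for $i\in\cS$. We claim that
\begin{equation}\label{eq:KL}
\KL(\P\|\Q)\lesssim\eps^2W,\qquad\text{where}\quad W=\Psi+|\cS| .
\end{equation}
Use the chain rule, and identify $\eta$ with round $t+1$. A moderate expert contributes at most
\[
\tfrac43\,\E\bigl(\E[\theta_i\mid\cF_t,\eta_1,\dots,\eta_{i-1}]-\tilde\theta_i^t\bigr)^2\le\tfrac43\,\E(\tilde\theta_i^{t+1}-\tilde\theta_i^t)^2,
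\]
and these terms sum to $O(\eps^2\Psi)$ by (\ref{eq:pin}). For a strong expert, Laplace's estimate $\hat p=(K_i'+1)/(m+1)$ has expected divergence at most
\[
\log\E\Bigl[\frac{p_i^2}{\hat p}+\frac{(1-p_i)^2}{1-\hat p}\Bigr]\le\log\Bigl(1+\frac1m\Bigr).
\]
This estimate is used except with probability $2e^{-\kappa m}$. In the exceptional case $|\hat\theta_i|\le\frac12$, so the divergence is bounded. Thus each strong expert contributes $O(1/m)$, and (\ref{eq:KL}) follows.

We apply Lemma~\ref{lem:margin} under $\Q$, conditionally on $\cF_t$. Here $\tanh a_i$ is the conditional mean of $\eta_i$, and $a_i+\delta_i=\artanh\hat\theta_i$. Note that $\delta$ vanishes on $\cS$. We need three estimates.

First,
\begin{equation}\label{eq:delta}
\E\nrm\delta^2\lesssim\Gamma .
\end{equation}
For the coordinates with $|\hat\theta_i|\le\frac34$, this follows from Lemma~\ref{lem:learn} and (\ref{eq:pin}). A moderate expert has $|\hat\theta_i|>\frac34$ with probability at most $2e^{-\kappa m}$, and always $|\delta_i|\lesssim\log m$. These events contribute $O(ne^{-\kappa m}\log^2m)=O(1/m)$.

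Second, let $\sigma_\cM^2=\sum_{i\in\cM}\min\{a_i^2,\tau^2\}\le\sigma^2$. Then
\begin{equation}\label{eq:sigma}
\P\bigl(\sigma_\cM<\sqrt\Psi/4\bigr)\lesssim\Gamma/\Psi .
\end{equation}
This is trivial if $\Psi\le2\eps^2$. Otherwise $U=\sum_{i\in\cM}\min\{\boldsymbol\mu_i^2,\tau^2\}$ has mean at least $\Psi/2$ and variance at most $\tau^2\Psi$, so
\begin{equation}\label{eq:U}
\P(U<\Psi/4)\lesssim\tau^2/\Psi .
\end{equation}
Since $\sigma_\cM\ge\sqrt U-\nrm{\tilde\theta^t-\boldsymbol\mu}$, we obtain (\ref{eq:sigma}) from (\ref{eq:pin}) and Markov's inequality.

Third, for suitable constants, the event $\cA=\{B\le Ce^{-\kappa W}\}$ satisfies
\begin{equation}\label{eq:event}
\P(\cA^c)\lesssim\eps .
\end{equation}
If $W\le1$, then $\Gamma\lesssim\eps$, and (\ref{eq:event}) follows from (\ref{eq:delta}). Let $W>1$. Then $\Gamma/W\le2\eps$, so $\nrm\delta^2$ is at most any fixed small multiple of $W$, except with probability $O(\eps)$. Moreover,
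\[
\sum_i\log\cosh a_i\gtrsim\sigma_\cM^2+\#\{i\in\cS:|\hat\theta_i|\ge\tfrac14\}.
\]
If $\Psi\ge W/2$, the first term is at least $W/32$ except with probability $O(\eps)$, by (\ref{eq:sigma}). If not, the second term equals $|\cS|\ge W/2$ except with probability $2ne^{-\kappa m}\lesssim\eps$. This proves (\ref{eq:event}).

We conclude by considering two cases.

\emph{Case $W>1/\eps$.} The event that $\cA$ holds and $\hat f$ errs has $\Q$-probability at most $Ce^{-\kappa W}$. Every event $H$ satisfies $\P(H)\log(1/\Q(H))\le\KL(\P\|\Q)+\log2$. By (\ref{eq:KL}) and (\ref{eq:event}),
\[
R(\hat f,p)\lesssim\eps+\frac{\eps^2W+1}W\lesssim\eps .
\]

\emph{Case $W\le1/\eps$.} Now $\Gamma\le2\tau^2$. Let $\hat q=\E\err(a+\delta)$ be the error of $\hat f$ under $\Q$, and let $q^*=\E\err(a)\le\hat q$ be the Bayes error under $\Q$. On $\cA$, apply Lemma~\ref{lem:margin}, separating the cases $\sigma_\cM\ge\sqrt\Psi/4$ and $\sigma_\cM<\sqrt\Psi/4$. By (\ref{eq:delta}), (\ref{eq:sigma}), (\ref{eq:event}) and Cauchy--Schwarz,
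\[
\hat q-q^*\lesssim\eps+\frac{\Gamma+\tau\sqrt\Gamma}{\sqrt\Psi}+\sqrt{\Gamma\cdot\frac\Gamma\Psi}\lesssim\eps+\frac{\tau^2}{\sqrt\Psi}=2\eps .
\]
Put $h^2=\KL(\P\|\Q)$. This dominates the squared Hellinger distance, so $|\sqrt{\P(H)}-\sqrt{\Q(H)}|\le h$ for every event $H$. Apply this to the error events of $\hat f$ and of the Bayes rule for $\P$. We get
\[
R(\hat f,p)-R_t\le\hat q-q^*+4h\sqrt{\hat q}+h^2 .
\]
Here $h^2\lesssim\eps^2W\le\eps$. Also $\hat q\lesssim e^{-\kappa W}+\eps$, so $h^2\hat q\lesssim\eps^2$. This proves (\ref{eq:goal}), and with it Theorem~\ref{thm:main}(i).\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Draw a parameter $z$ at random, and then draw $\theta_1,\dots,\theta_n$ independently from a law $G_z$. Given $z$ and $K$, the $\eta_i$ are independent with means $\nu_i=\E[\theta_i\mid z,K_i]$.

\begin{lemma}\label{lem:lin}
For every empirical rule $f$,
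\[
2\sup_p\,[R(f,p)-R^*(p)]\ge\tfrac12\E\nrm\nu-\E\bigl\lVert\E[\nu\mid K]\bigr\rVert-4\E\nrm\nu^2 .
\]
\end{lemma}

\begin{proof}
Condition on $z$ and $K$. Let $F(x)\in[-1,1]$ be the odd part of the rule's mean decision at $x$. One minus twice the error equals $\E F(x)\prod_i(1+\nu_ix_i)$, where $x$ is uniform on $\{\pm1\}^n$. The linear term of this expression is $\ip{F_1,\nu}$, where $F_1=\E[F(x)x]$ has norm at most $1$.

The remainder is at most $2\nrm\nu^2$ in absolute value. Indeed, for $\nrm\nu\le1$ Parseval's identity bounds it by $(e^{\nrm\nu^2}-1-\nrm\nu^2)^{1/2}$, and otherwise it is at most $1+\nrm\nu$.

For the rule $f$, the vector $F_1$ depends only on $K$. So the linear term has mean at most $\E\nrm{\E[\nu\mid K]}$. For each $z$, the rule $\sgn\ip{\nu,x}$ is anonymous, so its error is at least $R^*(p)$ for every $p$. Its linear term is $\E|\ip{\nu,x}|\ge\frac12\nrm\nu$, by Khintchine's inequality. Subtract the two estimates and average over $p$.
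\end{proof}

\paragraph{One level.}
Let $z=\pm1$ be uniform, and let $\theta_i=z\gamma/\sqrt{nm}$ for all $i$. Then $\nrm\nu=\gamma/\sqrt m$. By Pinsker's inequality, the two laws of $K$ are at total variation distance $O(\gamma)$. Hence $\E\nrm{\E[\nu\mid K]}\lesssim\gamma^2/\sqrt m$. For a small constant $\gamma$, Lemma~\ref{lem:lin} gives regret at least $\kappa/\sqrt m$.

\paragraph{Many levels.}
Let $\rho$ be a small constant, and let $\kappa_1$ be a constant that is small in terms of $\rho$. Put
\[
d=\bigl\lfloor\kappa_1\min\{\sqrt L,m^{1/3}\}\bigr\rfloor .
\]
If $d<1/\rho$, then $\min\{1,\eps\}\lesssim1/\sqrt m$, and the first construction suffices. So assume that $d\ge1/\rho$. We show that the regret is at least a constant times $\sqrt{d^3/m}$, which is of order $\min\{1,\eps\}$.

Put $\vartheta=d/\sqrt m$, and $\vartheta_j=(d+j)/\sqrt m$ for $1\le j\le d$. Let $\E_0$ and $\nrm\cdot_q$ refer to the law $\mathrm{Bin}(m,\frac12)$. Define
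\[
h_j(k)=(1+\vartheta_j)^k(1-\vartheta_j)^{m-k},\qquad\psi_j=h_j/\nrm{h_j}_2 .
\]
Then $\nrm{\psi_j}_q\le\nrm{h_j}_q\le e^{2qd^2}$. Since $\E_0h_jh_{j'}=(1+\vartheta_j\vartheta_{j'})^m$, the Gram matrix $H_{jj'}=\E_0\psi_j\psi_{j'}$ satisfies
\begin{equation}\label{eq:gram}
0\le H_{jj'}=\Bigl(1-\frac{(\vartheta_j-\vartheta_{j'})^2}{(1+\vartheta_j^2)(1+\vartheta_{j'}^2)}\Bigr)^{m/2}\le e^{-(j-j')^2/8},\qquad H_{jj}=1 .
\end{equation}
Let $\omega=e^{Cd^2}/\sqrt n$, with $C$ large enough for the moment bounds below. We have $d^2\le\kappa_1^2L$ and $L\ge(\kappa_1\rho)^{-2}$. So $\omega$ can be made as small as we wish by the choice of $\kappa_1$.

Let $z_1,\dots,z_d$ be independent Bernoulli$(\rho)$ variables. Let $G_z$ put mass $z_j/(\sqrt n\,\nrm{h_j}_2)$ at each $\vartheta_j$, and the remaining mass, which is at least $\frac12$, at $0$. Given $z$, each count has density
\[
u_z=1+n^{-1/2}\sum_jz_j(\psi_j-\E_0\psi_j)\ge\tfrac12
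\]
with respect to $\mathrm{Bin}(m,\frac12)$. For $w\in[0,1]^d$, define the vector $y(w)$ by
\[
y_i(w)=n^{-1/2}\sum_jw_j\vartheta_j\psi_j(K_i).
\]
Then $\nu_i=y_i(z)/u_z(K_i)$. The moment bounds on the $\psi_j$ give $\nrm{u_z-1}_4\le e^{O(d^2)}/\sqrt n$. Hence, by Cauchy--Schwarz,
\[
\E\nrm{\nu-y(z)}^2\le\vartheta^2\omega .
\]
Given $z$, the entries of the empirical Gram matrix $\hat H_{jj'}=\frac1n\sum_i\psi_j(K_i)\psi_{j'}(K_i)$ have bias and standard deviation at most $e^{O(d^2)}/\sqrt n$. So $\Omega=4\sum_{j,j'}|\hat H_{jj'}-H_{jj'}|$ has mean at most $\omega$. By (\ref{eq:gram}), all $w\in[0,1]^d$ satisfy
\begin{equation}\label{eq:iso}
\vartheta^2(\nrm w^2-\Omega)\le\nrm{y(w)}^2\lesssim\vartheta^2(\nrm w^2+\Omega).
\end{equation}

Next, the profile reveals little about $z$. Fix all coordinates of $z$ except $z_j$, and let $P_0,P_1$ be the laws of $K$ when $z_j=0,1$. For a single count the $\chi^2$-divergence is at most $2/n$, so $\sum P_1^2/P_0\le e^2$. Put $\bar z=\E[z\mid K]$. By Jensen's inequality,
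\[
\E\bar z_j^2\le\E\sum_K\frac{\rho^2P_1^2}{\rho P_1+(1-\rho)P_0}\le\frac{e^2\rho^2}{1-\rho}.
\]
We have $\E[y(z)\mid K]=y(\bar z)$. Since $\rho d\ge1$, H\"older's inequality gives $\E\nrm z\ge\sqrt{\rho d/2}$. From (\ref{eq:iso}) we now obtain
\begin{gather*}
\E\nrm\nu\ge\vartheta\bigl(\sqrt{\rho d/2}-2\sqrt\omega\bigr),\qquad
\E\bigl\lVert\E[\nu\mid K]\bigr\rVert\lesssim\vartheta\bigl(\rho\sqrt d+\sqrt\omega\bigr),\\
\E\nrm\nu^2\lesssim\vartheta^2d\le\kappa_1^{3/2}\,\vartheta\sqrt d .
\end{gather*}
Choose first $\rho$ and then $\kappa_1$ small enough. Lemma~\ref{lem:lin} then gives regret at least a constant times $\vartheta\sqrt d=\sqrt{d^3/m}$.\qed

\begin{remark}
All competences in the second construction lie in $[\frac12,\frac34]$. So the factor $L^{3/4}$ is needed even if every expert is known to be at least as good as a coin.
\end{remark}

\section{Consistency with unknown competences}\label{sec:cons}

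Define the \emph{effective competences} by $\tilde p_i=\frac12(1+\mu_{m-1}(K_i'))$ for moderate experts, and $\tilde p_i=p_i$ for strong ones. The \emph{learnable potential} is
\[
\Phi_m(p)=\E\,\Phi(\tilde p).
\]
It is an explicit finite sum that depends only on $m$ and on the list of competences.

\begin{theorem}\label{thm:cons}
For every $p$, we have $|R^*(p)-\E R\opt(\tilde p)|\le C\eps^{1/4}$. Along any sequence of committees with $m/(\log en)^{3/2}\to\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $R(\hat f,p)\to0$;
\item[(ii)] some sequence of anonymous rules, possibly depending on $p$, is consistent;
\item[(iii)] $\Phi_m(p)\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\eps\le\eps_0$, and we keep the notation of the proof of Theorem~\ref{thm:main}(i). By (\ref{eq:Rt}) and (\ref{eq:goal}), $|R^*(p)-R_t|\lesssim\eps$.

Let $W\le1/\eps$. Define $\tilde\Q$ like $\Q$, but with conditional means $2\tilde p_i-1$. Its Bayes error is $\E R\opt(\tilde p)$. The chain rule and (\ref{eq:pin}) give
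\[
\KL(\P\|\tilde\Q)\le\tfrac43\,\E\nrm{\tilde\theta^{t+1}-\boldsymbol\mu}^2\lesssim\Gamma\lesssim\sqrt\eps .
\]
By Pinsker's inequality, the two Bayes errors differ by $O(\eps^{1/4})$.

Let $W>1/\eps$. We showed above that $R^*(p)\lesssim\eps$. Also $\Phi(\tilde p)\ge U+|\cS|/4$. By (\ref{eq:U}), this is at least $W/8$ except with probability $O(\eps)$. So $\E R\opt(\tilde p)\lesssim\eps$ by (\ref{eq:BK}). This proves the first claim.

By the first claim and Theorem~\ref{thm:main}, statements (i) and (ii) are both equivalent to $\E R\opt(\tilde p)\to0$. By (\ref{eq:BK}), this holds if and only if $\Phi(\tilde p)\to\infty$ in probability. Now $\Phi(\tilde p)$ is a nonnegative constant plus a sum of independent terms in $[0,1]$. By the inequalities of Chebyshev and Markov, it tends to infinity in probability if and only if its mean does.
\end{proof}

\begin{remark}
Suppose that half of the $\theta_i$ equal $\gamma$ and half equal $-\gamma$, where $m\gamma^2\le1$. Then $\Phi\asymp n\gamma^2$, whereas $\Phi_m\asymp nm\gamma^4$. In the regime of Theorem~\ref{thm:cons}, consistency is thus equivalent to $nm\gamma^4\to\infty$. The low-confidence condition of \citet{BK13} requires $n\gamma^4\to\infty$.
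\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also has a Bayesian consequence. If $p$ is drawn from an exchangeable prior, then the Bayes rule can be taken to be anonymous, so its error is at least $\E R^*(p)$. Hence $\hat f$ is within $C\eps$ of the Bayes error for all exchangeable priors simultaneously.
\end{remark}

\paragraph{Open problem.}
Characterize the committees on which a single rule can be consistent when $m=O((\log n)^{3/2})$.

\section{Discussion}

Although no empirical rule is exactly optimal on every committee, a single weighted majority is nearly so, and the price of not knowing the competences is of order $(\log n)^{3/4}/\sqrt m$. We have not optimized the constants or the running time. It would be useful to know whether weights obtained from the nonparametric maximum likelihood estimator attain the same rate. Our result also assumes that all experts answer the same number of questions and err symmetrically. Without these assumptions the oracle has additional ways to tell the experts apart, and the rate may change.

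\appendix
\section*{Appendix: Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We use the following theorem of \citet{B76}. The convex $M$-Lipschitz functions on $[0,1]$ that vanish at $0$ have a sup-norm $\zeta$-net of size $\exp(O(\sqrt{M/\zeta}))$.

The window $J'$ has $O(L/\ell)$ points. Fix a grid of $O(L)$ of them, such that every point of $J'$ is within $\lceil1/\ell\rceil$ steps of the grid. Given $g$, let $k_1$ minimize $\bar g$ over the grid. By (\ref{eq:class}), $|\Delta\bar g|\lesssim\ell\bar g$. Hence $\bar g(k_1)\lesssim\bar g(k)$ for every $k\in J'$.

Sort the functions of $\cG_j$ into cells according to the following data.
\begin{enumerate}
\item The point $k_1$, for which there are $O(L)$ choices.
\item The value $g(k_1)-c$, to within $\zeta(|g(k_1)-c|+\ell/n)$. There are $O(L/\zeta)$ choices.
\item Whether $\max_{J'}\Delta g\le\zeta\ell^2/(nL)$. If not, we also record $\log\Delta g$ on $J'$ to within $\zeta$ in sup norm.
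\end{enumerate}
To count the choices in the third item, write $\log\Delta g=v_1-v_2+v_0$, where $v_1,v_2$ vanish at the left end of $J'$ and $v_0$ is a constant. After linear interpolation and rescaling to $[0,1]$, the functions $v_1,v_2$ are convex and $O(L)$-Lipschitz. Since $\Delta g\lesssim\ell^2$, the constant $v_0$ ranges over an interval of length $O(L+\log(1/\zeta))$. So there are at most $\exp(C\sqrt{L/\zeta})$ cells in all.

If $g$ and $g'$ share a cell, then $|\Delta g-\Delta g'|\lesssim\zeta(\Delta g+\ell^2/(nL))$ on $J'$. Summing from $k_1$ to $k$, and using the monotonicity of $g$, we get
\[
|g(k)-g'(k)|\lesssim\zeta\bigl(\bar g(k_1)+|g(k)-g(k_1)|+\ell/n\bigr)\lesssim\zeta\bar g(k).
\]
Thus $(g-g')^\sharp\lesssim\zeta\bar g$. Pick one function from each cell, and rescale $\zeta$ by a constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Put $B_0=\prod_i1/\cosh a_i$, so that $\P(\eta=x)=2^{-n}B_0e^{\ip{a,x}}$. Then
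\[
\err(a+\delta)\le\E e^{-\ip{a+\delta,\eta}}=B_0\prod_i\cosh\delta_i\le B_0e^{\nrm\delta^2/2}.
\]
Let $x$ be uniform on $\{\pm1\}^n$, and put $S=\ip{a,x}$ and $D=\ip{\delta,x}$. By symmetry,
\begin{align*}
\err(a+\delta)-\err(a)&=\tfrac12B_0\,\E\bigl[\sinh(S)\,(\sgn S-\sgn(S+D))\bigr]\\
&\le B_0\,\E\bigl[|D|e^{|D|}\,\one{|S|\le|D|}\bigr].
\end{align*}
Since $D$ is sub-Gaussian, dropping the indicator gives the bound $CB\nrm\delta$. This suffices when $\sigma^2<2\tau^2$.

Otherwise, split the indices into two sets, each of which contributes at least $\sigma^2/4$ to $\sigma^2$. Write $S=S_1+S_2$ and $D=D_1+D_2$ accordingly. We use the Kolmogorov--Rogozin inequality \citep{Ro61}. For a sum of independent random signs with coefficients $a_i$, it states that every interval of length $\tau$ has probability at most $C\tau\,(\sum_i\min\{a_i^2,\tau^2\})^{-1/2}$. Applied to $S_2$, it gives
\[
\P\bigl(|S|\le2|D_1|\bigm|S_1,D_1\bigr)\lesssim(|D_1|+\tau)/\sigma,
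\]
and the same holds with the two sets exchanged. Since $|D|\le2\max\{|D_1|,|D_2|\}$,
\[
\E\bigl[|D|e^{|D|}\,\one{|S|\le|D|}\bigr]\lesssim\sum_{s=1}^2\frac{\E\bigl[|D_s|e^{2|D_s|}(|D_s|+\tau)\bigr]}\sigma\lesssim e^{C_1\nrm\delta^2}\,\frac{\nrm\delta(\nrm\delta+\tau)}\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof that the rule is computable in polynomial time]
The analysis uses only that $\hat g_j\in\cG_j$ and that $\cL_j(\hat g_j)\le\cL_j(\mu^\circ)+\ell^2$. Take $C_0$ twice as large as Lemma~\ref{lem:local}(a) requires, and put $\gamma=(nm)^{-10}$.

We search over the constants in $\gamma\mathbb Z$, and over the functions (\ref{eq:class}) for which the initial value of $g$ and all values of $v_1,v_2$ lie in $\gamma\mathbb Z$, with $|v_1-v_2|\le C(L+\log m)$. One of these is uniformly within $O(m\gamma)$ of $\mu^\circ$. Indeed, if $\max\Delta\mu^\circ\le\gamma$, a constant will do. Otherwise, round the initial values and the increments of $v_1,v_2$, which preserves convexity.

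The loss $\cL_j$ is a sum over $k$ of terms that depend only on $g(k)$. Scan $k$ from left to right, keeping the state $(g(k),\,v_1(k)-v_2(k),\,\Delta v_1(k),\,\Delta v_2(k))$. Track $g$ with its increments rounded to $\gamma\mathbb Z$, and require the tracked value to stay within $7.5b$ of $c_j$. There are polynomially many states, so a shortest-path computation finds the best sequence. The corresponding exact function is within $O(m\gamma)$ of the tracked one, and therefore lies in $\cG_j$. All roundings together change the loss by $O(nm\gamma)$, which is less than $\ell^2$.
\end{proof}

\end{document}
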